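\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}
\newtheorem*{notations}{Standing notations}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A short proof of two rationality theorems\\ for quasi-monomial actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{$2020$ Mathematics Subject Classification}. Primary 12F20, 13A50, 14E08.}
\footnotetext{\textit{Keywords and phrases}. Rationality problem, quasi-monomial actions, multiplicative invariants, algebraic tori.}
\endgroup

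\begin{abstract}
Let a finite group $G$ act on $K(x,y)$, preserving the field $K$ and the group of monomials $x^iy^j$. Hoshi, Kang and Kitayama decided when $K(x,y)^G$ is rational over $K^G$. They deduced that a decomposable purely monomial action in four variables has a rational fixed field. We give a short proof of both theorems over an arbitrary field. The main point is that a M\"obius transformation of order three turns the quotient by a rotation of order three into a purely monomial action again, in all characteristics at once. The theorems of Voskresenskii and Hajja and the rationality criteria for conic bundles are not used.
\end{abstract}

\section{Introduction}

Let $k$ be a field. A finitely generated extension of $k$ is \emph{$k$-rational} if it is purely transcendental over $k$, and \emph{$k$-unirational} if it is contained in a $k$-rational field. We study these properties for the fixed fields of the following actions.

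\begin{defn}[{\cite[Definition 1.1]{HKK}}]\label{d1}
Suppose that a finite group $G$ acts on a rational function field $K(x_1,\ldots,x_n)$, preserving both $K$ and the group of monomials $M=\{x_1^{e_1}\cdots x_n^{e_n}:e_i\in\Z\}$. Put $k=K^G$. Then $G$ is said to act by \emph{purely quasi-monomial} $k$-automorphisms, and by \emph{purely monomial} $k$-automorphisms if moreover $K=k$. The group $M\simeq\Z^n$ is a $G$-lattice, and we also write $K(M)$ for $K(x_1,\ldots,x_n)$.
\end{defn}

\begin{question}
For which of these actions is $K(M)^G$ a $k$-rational field?
\end{question}

For $n=2$ the two extreme cases are classical. Voskresenskii \cite{Vo} proved rationality when $G$ is faithful on $K$, which is the case of algebraic tori, and Hajja \cite{Ha} proved it when $G$ is trivial on $K$. For $n=3$ the following is known.

\begin{theorem}[Hajja, Kang, Hoshi, Rikuna \cite{HK1,HK2,HR}]\label{rank3}
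The fixed field of a purely monomial action of a finite group on $k(x_1,x_2,x_3)$ is $k$-rational, for every field $k$.
\end{theorem}

Our purpose is to give a simpler proof of the two main results of \cite{HKK}. The first answers the question for $n=2$.

\begin{theorem}[{Hoshi, Kang, Kitayama \cite[Theorem 1.14]{HKK}}]\label{main}
Consider an action of a finite group $G$ on $K(x,y)$ by purely quasi-monomial $k$-automorphisms. Let $N$ be the subgroup fixing $x$ and $y$, and let $H$ be the subgroup fixing $K$ pointwise. Call the action \emph{exceptional} if
\[
\ch k\ne2\quad\text{and}\quad (G/N,HN/N)\simeq(C_4,C_2)\ \text{ or }\ (D_4,C_2).
\]
If the action is not exceptional, then $K(x,y)^G$ is $k$-rational.

If it is exceptional, then $k(x,y)^{HN/N}=k(u,v)$ for suitable $u,v$, and one of the following holds.
\begin{enumerate}
\item[{\rm(i)}] $G/N=\gen{\sigma}\simeq C_4$, the field $K^N=k(\sqrt a)$ is quadratic over $k$, and
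\[
\sigma:\sqrt a\mapsto-\sqrt a,\ u\mapsto 1/u,\ v\mapsto-1/v.
\]
Here $K(x,y)^G$ is $k$-rational exactly when $(a,-1)_k=0$.
\item[{\rm(ii)}] $G/N=\gen{\sigma,\tau}\simeq D_4$, the field $K^N=k(\sqrt a,\sqrt b)$ is biquadratic over $k$, and
\begin{align*}
\sigma&:\sqrt a\mapsto-\sqrt a,\ \sqrt b\mapsto\sqrt b,\ u\mapsto 1/u,\ v\mapsto-1/v,\\
\tau&:\sqrt a\mapsto\sqrt a,\ \sqrt b\mapsto-\sqrt b,\ u\mapsto u,\ v\mapsto-v.
\end{align*}
Here $K(x,y)^G$ is $k$-rational exactly when $(a,-b)_k=0$.
\end{enumerate}
Whenever $K(x,y)^G$ fails to be $k$-rational, it also fails to be $k$-unirational, $\operatorname{Br}(k)\neq0$, and $k$ is infinite.
\end{theorem}

The 2012 preprint of \cite{HKK} has $k(x,y)$ in place of $k(x,y)^{HN/N}$. This is a misprint, since $\sigma$ has order $4$ on $k(x,y)$ and order $2$ on $k(u,v)$. We follow the corrected statement, as quoted in \cite{HKi1}.

The second result concerns four variables.

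\begin{theorem}[{Hoshi, Kang, Kitayama \cite[Theorem 1.16]{HKK}}]\label{rank4}
Let $G$ be a finite group, and let $M=M_1\oplus M_2$ be a direct sum of two non-zero $G$-lattices, of total rank $4$. For every field $k$, the fixed field $k(M)^G$ of the purely monomial action is $k$-rational.
\end{theorem}

The proof of Theorem \ref{main} in \cite{HKK} starts from the theorems of Voskresenskii and Hajja and goes through the twenty remaining pairs $(G,H)$. It uses a rationality criterion for conic bundles from \cite{HKO}. It also uses invariants of an element of order three, found by successive blow-ups and computer algebra, with separate arguments in characteristics $2$ and $3$. Hoshi and Kitayama \cite{HKi2} later allowed coefficients from $k$ in the action, for $\ch k\ne2,3$, again case by case. Related quotients have been treated through the birational geometry of surfaces; see \cite{Tr} in characteristic zero, and \cite[Remark 1.3]{Ku} for tori.

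Our proof needs only the two maximal finite subgroups of $GL_2(\Z)$, the symmetry groups of the square and of the hexagon. The first acts affinely after a change of variables, and the problem becomes one in a single variable. The second is handled by Lemmas \ref{order3}--\ref{order1}, which hold in every characteristic. Lemma \ref{order3} is the main simplification: it reduces the hexagon to the square. Apart from textbook facts, the only result quoted without proof is Theorem \ref{rank3}. It is used once, exactly as in \cite{HKK}, for summands of ranks $3$ and $1$ in Theorem \ref{rank4}. It plays no part in Theorem \ref{main} or in the case of two summands of rank $2$.

Section 2 describes the two groups and contains the lemmas. Theorem \ref{main} is proved in Section 3, and Theorem \ref{rank4} in Section 4.

\begin{notations}
We write $C_n$ for a cyclic group of order $n$ and $D_n$ for a dihedral group of order $2n$. If $\ch k\neq 2$ and $a,b\in k^\times$, then $(a,b)_k$ is the class of the corresponding quaternion algebra in the Brauer group $\operatorname{Br}(k)$. It vanishes if and only if $P^2-aQ^2-bR^2$ has a non-trivial zero over $k$.
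\end{notations}

\section{Finite subgroups of $GL_2(\Z)$ and their invariants}

In this section $F$ is any field, and $GL_2(\Z)$ acts on $F(x,y)$ by purely monomial $F$-automorphisms. Put $x_1=x$, $x_2=y$, $x_3=1/(xy)$, so that $x_1x_2x_3=1$. Define
\[
\sigma:x\mapsto y\mapsto \tfrac1x,\qquad
\rho:x_1\mapsto x_2\mapsto x_3\mapsto x_1,\qquad
\tau:x\leftrightarrow y,\qquad
\iota:x_i\mapsto \tfrac1{x_i}.
\]
Then $\sigma^2=\iota$, and $S_3=\gen{\rho,\tau}$ permutes the $x_i$. We recall the classical description of the maximal finite subgroups.

\begin{theorem}[{see \cite[Section 1.10]{Lo}}]\label{groups}
Every finite subgroup of $GL_2(\Z)$ is conjugate to a subgroup of $D_4=\gen{\sigma,\tau}$ or of $D_6=S_3\times\gen\iota$.
\end{theorem}

A subgroup of $D_6$ not containing $\rho$ is a $2$-group, so it is conjugate to a subgroup of $\gen{\tau,\iota}\subset D_4$. Hence, up to conjugacy, a finite group $G\subset GL_2(\Z)$ satisfies
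\begin{equation}\label{dichotomy}
G\subset D_4\qquad\text{or}\qquad\rho\in G\subset D_6.
\end{equation}

When $\ch F\ne2$, we use the following coordinates for $D_4$:
\begin{equation}\label{coords}
X=\frac{x+1}{x-1},\qquad Y=\frac{y+1}{y-1},\qquad t=\frac XY,\qquad v=\frac{t+1}{t-1}.
\end{equation}
We have $\sigma:X\mapsto Y\mapsto-X$ and $\tau:X\leftrightarrow Y$. Thus $F(x,y)=F(t)(Y)$, and every element of $D_4$ multiplies $Y$ by $\pm1$ or $\pm t$. The action of $D_4$ on $F(t)=F(v)$ has kernel $\gen\iota$, and the three non-trivial elements of $D_4/\gen\iota$ act by
\begin{equation}\label{table}
\sigma:(t,v)\mapsto\bigl(-\tfrac1t,-\tfrac1v\bigr),\qquad
\tau:(t,v)\mapsto\bigl(\tfrac1t,-v\bigr),\qquad
\sigma\tau:(t,v)\mapsto\bigl(-t,\tfrac1v\bigr).
\end{equation}

The next two lemmas are standard; for the first see \cite{Mi} and \cite[Theorem 3.1]{AHK}.

\begin{lemma}\label{affine}
Let a finite group $G$ act on a rational function field $L(z)$, preserving $L$. Assume that $g(z)\in Lz+L$ for all $g\in G$, or that $g(z)=z^{\pm1}$ for all $g\in G$. Then $L(z)^G$ is rational over $L^G$.
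\end{lemma}

\begin{proof}
The substitution $z\mapsto 1/z$ sends $w=1/(1-z)$ to $1-w$, so the second case reduces to the first. There $G$ preserves $L[z]$ and degrees. Choose $f\in L[z]^G$ of least positive degree; such polynomials exist because $\prod_g g(z)$ is invariant. When an invariant polynomial is divided by $f$, the quotient and the remainder are invariant by uniqueness, and so the remainder lies in $L^G$. By induction on the degree, $L[z]^G=L^G[f]$. Every element of $L(z)$ can be written with an invariant denominator, so $L(z)^G=L^G(f)$.
\end{proof}

Recall Speiser's lemma \cite[Lemma 2.3.8]{GS}: if a finite group acts faithfully on a field $K$ and semilinearly on a $K$-vector space, then that space has a basis of invariant vectors.

\begin{lemma}\label{descent}
Let a finite group $G$ act on $K(x,y)$, preserving $K$ and acting faithfully on it. Let $U\subset K(x,y)$ be a $G$-stable $K$-subspace of dimension at most $3$, and let $L$ be the field generated over $K$ by the ratios of non-zero elements of $U$. If $[K(x,y):L]$ is finite, then $L^G$ is rational over $K^G$.
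\end{lemma}

\begin{proof}
Take an invariant basis of $U$. Since $L$ has transcendence degree $2$ over $K$, this basis has three elements $z_0,z_1,z_2$, and $z_1/z_0$, $z_2/z_0$ are algebraically independent generators of $L$ over $K$. Hence $L^G=K^G(z_1/z_0,z_2/z_0)$.
\end{proof}

The remaining lemmas concern $D_6$.

\begin{lemma}\label{order3}
Let $\varphi\in PGL_2(F(x,y))$ be the unique M\"obius transformation with $\varphi(x_1)=x_2$, $\varphi(x_2)=x_3$, $\varphi(x_3)=x_1$. Put $r=\varphi(1)$ and $s=\varphi^{-1}(1)$. Then $r$ and $s$ are rational functions of $x,y$ over the prime field, $F(x,y)^{\gen\rho}=F(r,s)$, and
\[
\tau:r\leftrightarrow s,\qquad \iota:r\mapsto\tfrac1r,\ s\mapsto\tfrac1s.
\]
\end{lemma}

\begin{proof}
Clearly $\varphi$ has order $3$, and its coefficients may be taken to be rational functions of $x,y$ over the prime field. At $x=1$ the points $x_1,x_2,x_3$ become $1,y,1/y$, which are still distinct. So $\varphi$ specializes there, and $(r,s)$ specializes to $(y,1/y)$. In particular $1,r,s$ are distinct elements of $F(x,y)^\times$.

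Let automorphisms of $F(x,y)$ act on $\varphi$ through its coefficients. By uniqueness,
\[
\rho(\varphi)=\varphi,\qquad\tau(\varphi)=\varphi^{-1},\qquad\iota(\varphi)(Z)=1/\varphi(1/Z).
\]
Hence $\rho$ fixes $r$ and $s$, while $\tau$ and $\iota$ act as stated. It remains to show that $[F(x,y):F(r,s)]\le3$.

Since $\varphi$ permutes $1,r,s$ cyclically, it is defined over $F(r,s)$. So is
\[
f(Z)=Z\cdot\varphi(Z)\cdot\varphi^{-1}(Z),
\]
a rational function of degree at most $3$ with $f(x)=x_1x_2x_3=1$. If $f$ were constant, the zero of its first factor would be cancelled, so $\varphi(0)=\infty$ or $\varphi^{-1}(0)=\infty$. Applying $\tau$, we would get both equalities. Then $\varphi$ would interchange $0$ and $\infty$, which is impossible for an element of order $3$. Thus $f$ is not constant, and $x$ has degree at most $3$ over $F(r,s)$. As $y=\varphi(x)\in F(r,s)(x)$, the lemma follows.
\end{proof}

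\begin{lemma}\label{order2}
Put $d_i=x_i-1/x_i$. Then $F(x,y)^{\gen\iota}=F(d_1/d_3,d_2/d_3)$.
\end{lemma}

\begin{proof}
The field $L=F(d_1/d_3,d_2/d_3)$ is fixed by $\iota$, because $\iota(d_i)=-d_i$. We have
\[
d_3+d_2/x=-d_1y,\qquad d_3+d_2x=-d_1/y.
\]
The first identity gives $y\in L(x)$. Their product is $d_2^2+d_3^2+d_2d_3(x+1/x)=d_1^2$, which gives $x+1/x\in L$. Hence $[F(x,y):L]\le2$.
\end{proof}

\begin{lemma}\label{order1}
Let $\xi_1,\xi_2,\xi_3\in F^\times$ have sum $0$. Put $w_i=\xi_i/(1-x_i)$ and $c_i=w_i-w_3$. Then $F(x,y)=F(c_1,c_2)$.
\end{lemma}

\begin{proof}
Since $x_i=(w_i-\xi_i)/w_i$ and $x_1x_2x_3=1$, the element $w_3$ is a root of
\[
\prod_{i=1}^3(Z+c_i-\xi_i)-\prod_{i=1}^3(Z+c_i)\in F(c_1,c_2)[Z].
\]
This polynomial has degree at most $1$, because $\sum\xi_i=0$. Its constant term is $-\xi_3(c_1-\xi_1)(c_2-\xi_2)\neq0$. Hence $F(c_1,c_2)$ contains $w_3$, and therefore all the $w_i$ and $x_i$.
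\end{proof}

\begin{remark}
These three lemmas have antecedents. In Lemma \ref{order3}, the functions $1/(1-r)$ and $1/(1-s)$ are Masuda's invariants \cite{Ma} for the cyclic permutation of three variables, evaluated at the elements $1/(1-x_i)$. Other generators of $F(x,y)^{\gen\rho}$ are given in \cite[Lemma 3.6]{HKY} and \cite[Section 3]{HKK}. The advantage of $r,s$ is that $\tau$ and $\iota$ act on them just as on $x,y$. Lemma \ref{order2} is a special case of \cite[Lemma 2.7]{HK2}. Lemma \ref{order1} is the projection of a quadric from one of its points; for quadric models of this torus, compare \cite{Is,LPR}.
\end{remark}

\section{Proof of Theorem \ref{main}}

We have $K(x,y)^N=K^N(x,y)$, and by Galois theory the kernel of $G/N$ on $K^N$ is $HN/N$. So we may assume that $N=\{1\}$. Then $G\subset GL_2(\Z)$, and after a monomial change of variables \eqref{dichotomy} holds. An element of $G$ acts on $k(x,y)$ as in Section 2, but it may act non-trivially on $K$.

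The group $D_6$ has no element of order $4$, and $\gen\iota$ is the only normal subgroup of order $2$ in $\gen\sigma$ or in $D_4$. So the action is exceptional precisely when $\ch k\ne2$, $\sigma\in G\subset D_4$ and $H=\gen\iota$. This is Subcase 2.4 below.

\bigskip
\textit{Case 1.} $G\subset D_4$ and $\ch k=2$.

Put $A=1/(1+x)$ and $B=1/(1+y)$. Each $g\in G$ permutes $A$ and $B$, up to adding $0$ or $1$ to each. With $C=A+B$, we get $g(C)\in C+k$ and $g(B)\in B+k(C)$. Two applications of Lemma \ref{affine}, along $K\subset K(C)\subset K(C,B)=K(x,y)$, show that $K(x,y)^G$ is $k$-rational.

\bigskip
\textit{Case 2.} $G\subset D_4$ and $\ch k\ne2$.

Use the coordinates \eqref{coords}. By Lemma \ref{affine}, $K(x,y)^G=K(t)(Y)^G$ is rational over $K(t)^G$. In particular, it is $k$-rational if $K(t)^G$ is.

\medskip
Subcase 2.1. $H=\{1\}$. Apply Lemma \ref{descent} to $U=K+KX+KY$.

\medskip
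Subcase 2.2. $\sigma\notin G$. The image of $G$ in $D_4/\gen\iota$ is then trivial or generated by $\tau$ or by $\sigma\tau$. By \eqref{table}, $G$ acts by sign changes on $v$ or on $t$. So $K(t)^G$ is $k$-rational by Lemma \ref{affine}.

\medskip
Subcase 2.3. $H\not\subset\gen\iota$. Choose $h\in H\setminus\gen\iota$. Then $K(t)^{\gen h}=K(z)$, where $z=t-1/t$, $t+1/t$ or $v+1/v$ according as $h$ acts on $t$ like $\sigma$, $\tau$ or $\sigma\tau$. By \eqref{table}, $g(z)=\pm z$ for all $g\in G$. So $K(t)^G=K(z)^G$ is $k$-rational by Lemma \ref{affine}.

\medskip
Subcase 2.4. $\sigma\in G$ and $H=\gen\iota$. Now $G$ is $\gen\sigma$ or $D_4$, and $\operatorname{Gal}(K/k)=G/\gen\iota$. So we can choose $\sqrt a$, respectively $\sqrt a$ and $\sqrt b$, as in (i), respectively (ii). Put $u=(XY+1)/(XY-1)$. Then
\[
k(x,y)^{\gen\iota}=k(XY,X/Y)=k(u,v),\qquad\sigma(u)=1/u,\qquad\tau(u)=u,
\]
and the action on $v$ is given by \eqref{table}. This proves the formulas in (i) and (ii).

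In (i), set $b=\sqrt b=1$. In both cases put $z=\sqrt b\,v$. In (ii) the element $\tau$ fixes $z$, so in both cases $K(t)^G=k(\sqrt a)(z)^{\gen\sigma}$, where $\sigma(z)=-b/z$. Write $z=p+q\sqrt a$ with $p,q\in K(t)^G$. Since $k(\sqrt a)(z)=k(p,q)(\sqrt a)$, we obtain
\[
K(t)^G=k(p,q),\qquad p^2-aq^2=z\,\sigma(z)=-b.
\]
This is the function field of the smooth conic $P^2-aQ^2+bR^2=0$.

If $(a,-b)_k=0$, the conic has a $k$-point. Then $K(t)^G$, and hence $K(x,y)^G$, is $k$-rational. Conversely, suppose that $K(x,y)^G$ is $k$-unirational. Clearing the denominators of $p$ and $q$, we find polynomials $P,Q,R$ over $k$ in several variables, not all zero, with $P^2-aQ^2+bR^2=0$. Take the lexicographically largest monomial occurring in any of them. Its coefficients in $P,Q,R$ give a $k$-point of the conic, so $(a,-b)_k=0$. Finally, if $(a,-b)_k\neq0$, then $\operatorname{Br}(k)\ne0$, and $k$ is infinite by Wedderburn's theorem.

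\bigskip
\textit{Case 3.} $\rho\in G\subset D_6$.

If $\rho\notin H$, the normal subgroups $H$ and $\gen\rho$ meet trivially and therefore commute. The centralizer of $\rho$ in $D_6$ is $\gen\rho\times\gen\iota$, so $H\subset\gen\iota$. This leaves three possibilities.

\medskip
Subcase 3.1. $\rho\in H$. By Lemma \ref{order3}, $K(x,y)^G=K(r,s)^{G/\gen\rho}$. The action of $G/\gen\rho$ on $K(r,s)$ is purely quasi-monomial, and its matrices lie in $\gen{\tau,\iota}\subset D_4$. So the fixed field is $k$-rational by Case 1 or Subcase 2.2.

\medskip
Subcase 3.2. $H=\gen\iota$. Then $G=S\times\gen\iota$, where $S=G\cap S_3$ is faithful on $K$ and permutes $d_1,d_2,d_3$. Apply Lemma \ref{descent} to $S$ and $U=Kd_1+Kd_2+Kd_3$. By Lemma \ref{order2} the field of ratios is $L=K(x,y)^{\gen\iota}$. Hence $K(x,y)^G=L^S$ is $k$-rational.

\medskip
Subcase 3.3. $H=\{1\}$. Let $M$ be the group of monomials in $x,y$. Speiser's lemma, applied to $\operatorname{Hom}_\Z(M,K)$, gives a non-zero $G$-equivariant homomorphism $\xi$ from $M$ to the additive group of $K$. The elements $\xi_i=\xi(x_i)$ have sum $0$, and none of them vanishes, because $\rho$ permutes them cyclically. Define $w_i$ and $c_i$ as in Lemma \ref{order1}, with $F=K$.

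Let $g\in G$. If $g(x_i)=x_j$, then $g(w_i)=w_j$. If $g(x_i)=1/x_j$, then
\[
g(w_i)=\frac{-\xi_j}{1-1/x_j}=w_j-\xi_j.
\]
Hence $U=K+Kc_1+Kc_2$, the span of $1$ and the differences $w_i-w_j$, is $G$-stable. Its ratios generate $K(x,y)$ by Lemma \ref{order1}. So $K(x,y)^G$ is $k$-rational by Lemma \ref{descent}. \qed

\section{An application of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{rank4}]
If one summand, say $M_2$, has rank $1$, then $k(M)=k(M_1)(z)$ with $g(z)=z^{\pm1}$ for all $g\in G$. By Lemma \ref{affine}, $k(M)^G$ is rational over $k(M_1)^G$, which is $k$-rational by Theorem \ref{rank3}. So assume that both summands have rank $2$. Let $N_i$ be the kernel of $G$ on $M_i$.

\medskip
Step 1. Theorem \ref{main} with $K=k$ shows that $k(M_1)^G$ is $k$-rational. Apply the theorem again to $k(M)=K(M_2)$ with $K=k(M_1)$, so that $N=N_2$ and $H=N_1$. If this action is not exceptional, then $k(M)^G$ is rational over $k(M_1)^G$, and we are done. The same holds with the indices interchanged.

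We may therefore assume that both actions are exceptional. Then $\ch k\ne2$, and in a suitable basis of each $M_i$ the image of $G$ is $\gen\sigma$ or $D_4$, while the image of $N_1N_2$ is $\gen\iota$. Let $Y_i,t_i,v_i\in k(M_i)$ be the coordinates \eqref{coords}. The kernel of $G$ on $k(t_i)$ is the preimage of $\gen\iota$, which is $N_1N_2$. Thus $\Gamma=G/N_1N_2$ has order $2$ or $4$ and acts faithfully on each $k(t_i)$. By two applications of Lemma \ref{affine}, $k(M)^G=k(t_1,t_2)(Y_1)(Y_2)^G$ is rational over $k(t_1,t_2)^\Gamma$.

\medskip
Step 2. We show that $k(t_1,t_2)^\Gamma$ is $k$-rational.

If $|\Gamma|=2$, its generator sends $t_i$ to $-1/t_i$ for both $i$, and so inverts $t_2/t_1$. By Lemma \ref{affine}, $k(t_1,t_2)^\Gamma$ is rational over $k(t_1)^\Gamma$, which is $k$-rational by L\"uroth's theorem.

Let $|\Gamma|=4$. By \eqref{table}, $\Gamma$ acts on each of $t_1,v_1,t_2,v_2$ through the four substitutions $z\mapsto\pm z^{\pm1}$. For each $i$, two of its three involutions change the sign of $t_i$ or of $v_i$. Hence some involution $\gamma$ does so for both $i$. Replacing $t_i$ by $v_i$ where necessary, we may assume that $\gamma(t_i)=-t_i$ for $i=1,2$. Then
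\[
k(t_1,t_2)^{\gen\gamma}=k(q)(t_1^2),\qquad q=t_2/t_1.
\]
An element of $\Gamma\setminus\gen\gamma$ sends each $t_i$ to $\pm1/t_i$. So it sends $q$ to $\pm1/q$ and inverts $t_1^2$. By Lemma \ref{affine}, $k(t_1,t_2)^\Gamma$ is rational over $k(q)^\Gamma$, and L\"uroth's theorem finishes the proof.
\end{proof}

\end{document}
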